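# A short proof of the weighted type graph termination theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Endrullis and Overbeek proved that weighted type graphs certify relative termination of double pushout rewriting in an arbitrary category. We give a one-page proof of their theorem directly from the definitions. It uses one injection and one surjection per rewrite step, and never computes the exact weight of a pushout. It also shows that one hypothesis, traceability along the left square, can be dropped. Without it, the method handles the one benchmark system for which they found no certificate.

## 1. Previous results and what is new

Bruggink, König and Zantema [1] introduced weighted type graphs for proving termination of graph rewriting. Bruggink, König, Nolte and Zantema [2] developed the method over ordered semirings, for edge-labelled multigraphs and rules with discrete interfaces.

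Endrullis and Overbeek [3, Theorem 6.12] extended it to arbitrary categories, arbitrary interfaces and arbitrary restrictions on rewrite steps. To my knowledge, theirs is the only complete proof in this generality. It passes through six intermediate results: Proposition 3.7, Lemmas 4.5, 5.10, 5.12 and 5.13, and Theorem 6.11.

We prove the full theorem without citing any of these. The measure and the context factor are those of [3], and the use of the pushout property is as in [2, 3]. Two changes remove most of the work.

1. **Compare factors instead of counting them.** The proof in [3] derives an exact counting formula for each morphism into the type graph and each weighted element. We use only one injection and one surjection. Neither depends on the morphism into the type graph.

2. **Sum over the context instead of the interface.** The proof in [3] groups morphisms into the type graph by their restriction to the rule's interface. The resulting coefficients are possibly empty sums, whose order properties must be derived. We group by the restriction to the whole context. Each coefficient is then a product of weights, and the semiring axioms apply to it one factor at a time.

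The proof needs one hypothesis fewer than that of [3]. Section 5 gives an application of this.

## 2. Definitions and statement

The definitions are those of [3], in lighter notation. We work in an arbitrary category and write composition by juxtaposition. A relation *terminates relative to* another if every sequence of steps from their union contains only finitely many steps of the first.

### Semirings

A *well-founded commutative semiring* is a commutative semiring $(S,+,\cdot,0,1)$ with $0\ne1$, together with nonempty orders ${\prec}\subseteq{\le}$, where $\le$ is reflexive. The relation $\succ$ must terminate relative to $\ge$, and the following must hold.

- **(S1)** If $x\le x'$ and $y\le y'$, then $x+y\le x'+y'$.
- **(S2)** If $x\prec x'$ and $y\prec y'$, then $x+y\prec x'+y'$.
- **(S3)** If $x\le x'$ and $1\le y$, then $xy\le x'y$.
- **(S4)** If $x\prec x'$ and $1\le y\ne0$, then $xy\prec x'y$.

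The semiring is *strictly monotonic* if it also satisfies:

- **(S5)** If $x\prec x'$ and $y\le y'$, then $x+y\prec x'+y'$.

### Weights

A *finitary weighted type graph* consists of an object $T$, a set $\mathbb E$ of morphisms into $T$, and a function $w:\mathbb E\to S$ with $1\le w(e)\ne0$ for all $e$. We call the domains of the members of $\mathbb E$ *shapes*. The sets $\mathrm{Hom}(X,A)$ and $\mathrm{Hom}(A,T)$ must be finite for every shape $X$ and every object $A$.

An *element* of $A$ is a morphism from a shape to $A$. Write $\mathrm{El}(A)$ for the set of elements of $A$. Extend $w$ to $\mathrm{El}(T)$ by giving it the value $1$ outside $\mathbb E$. The condition $1\le w(e)\ne0$ still holds.

For $\varphi:A\to T$, $f:K\to A$ and $t:K\to T$, put

$$
|\varphi|=\prod_{x\in\mathrm{El}(A)}w(\varphi x),\qquad
W(A)=\sum_{\varphi:A\to T}|\varphi|,\qquad
W_f(t)=\sum_{\substack{a:A\to T\\ af=t}}|a|.
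$$

These are the weights of [3, Definition 4.4]. If $\mathbb E$ is infinite, the definition presupposes, here as there, that only finitely many factors of each $|\varphi|$ differ from $1$.

### Rules and steps

A *rule* is a span $L\xleftarrow{l}K\xrightarrow{r}R$. A *step* from $G$ to $H$ using this rule is a diagram

$$
\begin{array}{ccccc}
L&\xleftarrow{\ l\ }&K&\xrightarrow{\ r\ }&R\\
{\scriptstyle m}\big\downarrow&&{\scriptstyle u}\big\downarrow&&{\scriptstyle n}\big\downarrow\\
G&\xleftarrow{\ l'\ }&C&\xrightarrow{\ r'\ }&H
\end{array}
$$

in which both squares are pushouts. We call $m$ the *match* and $C$ the *context*. A *framework* assigns to each rule an arbitrary class of *permitted* steps. Rewriting uses only permitted steps.

A *context closure* for a rule is a morphism $a_0:L\to T$ that factors through the match of every permitted step of that rule. A rule is:

- *weakly decreasing* if $W_l(t)\ge W_r(t)$ for every $t:K\to T$;
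- *uniformly decreasing* if it has a context closure and, for every $t:K\to T$, either $W_l(t)\succ W_r(t)$ or both sums are empty;
- *closure decreasing* if $S$ is strictly monotonic, the rule is weakly decreasing, and $W_l(a_0l)\succ W_r(a_0l)$ for some context closure $a_0$.

### Conditions on a step

Given a step, let

$$Z=\{z\in\mathrm{El}(C): z\text{ does not factor through }u\}.$$

Consider the following conditions.

- **(L0)** Every element of $G$ factors through $m$ or $l'$.
- **(L1)** The map $x\mapsto mx$ is injective on $\mathrm{El}(L)$.
- **(L2)** The map $z\mapsto l'z$ is injective on $Z$.
- **(L3)** If $mx=l'z$ with $x\in\mathrm{El}(L)$ and $z\in\mathrm{El}(C)$, then $z$ factors through $u$.
- **(R)** Every element of $H$ factors through $n$ or $r'$.

In [3], conditions (L0) and (R) are called *traceability*, and (L3) is the additional clause of *vertical strong traceability*. The left square is *weighable* if (L0)–(L3) hold, and the right square is *bounded above* if (R) holds [3, Definitions 5.2, 5.7 and 5.9]. Thus [3, Theorem 6.12] is the following statement with (L0) as an extra hypothesis.

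> **Theorem.** Fix a framework and a finitary weighted type graph over a well-founded commutative semiring. Let $\mathcal R_1$ and $\mathcal R_2$ be sets of rules whose permitted steps all satisfy (L1), (L2), (L3) and (R). Suppose that every rule of $\mathcal R_1$ is uniformly or closure decreasing, and that every rule of $\mathcal R_2$ is weakly decreasing. Then $\mathcal R_1$ terminates relative to $\mathcal R_2$.

## 3. Proof

Call a finite product of values of $w$ a *monomial*. We use two facts.

**(a)** Multiplication by a monomial preserves $\le$ and $\prec$. Apply (S3) or (S4) one factor at a time.

**(b)** If $p$ is obtained from a monomial $q$ by deleting factors, then $p\le q$. Indeed, $1\le w(e)$ gives $p\le p\,w(e)$ by (a), so we can restore the factors one at a time.

Fix a permitted step of a rule in $\mathcal R_1\cup\mathcal R_2$.

**Step 1: an injection and a surjection.** Composition with $m,l'$ and with $n,r'$ defines maps

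$$
\lambda:\mathrm{El}(L)\sqcup Z\to\mathrm{El}(G),\qquad
\mu:\mathrm{El}(R)\sqcup Z\to\mathrm{El}(H).
$$

The map $\lambda$ is injective: it is injective on each summand by (L1) and (L2), and the two images are disjoint by (L3). The map $\mu$ is surjective by (R), because an element of $C$ outside $Z$ has the form $uk$, and $r'uk=n(rk)$.

For $c:C\to T$, define the monomial $\kappa(c)=\prod_{z\in Z}w(cz)$. For all $\varphi:G\to T$ and $\psi:H\to T$, fact (b) gives

$$
|\varphi|\ \ge\prod_{i\in\mathrm{El}(L)\sqcup Z}w(\varphi\,\lambda(i))\ =\ \kappa(\varphi l')\,|\varphi m|,\tag{1}
$$

$$
|\psi|\ \le\prod_{i\in\mathrm{El}(R)\sqcup Z}w(\psi\,\mu(i))\ =\ \kappa(\psi r')\,|\psi n|.\tag{2}
$$

For (1), delete from $|\varphi|$ the factors indexed outside the image of $\lambda$. For (2), keep only one factor from each fibre of $\mu$.

**Step 2: summation.** By the definition of a pushout, $\varphi\mapsto(\varphi l',\varphi m)$ is a bijection from $\mathrm{Hom}(G,T)$ to the set of pairs $(c:C\to T,\ a:L\to T)$ with $al=cu$. The analogous statement holds for $H$. Summing (1) and (2), using (S1) and distributivity, gives

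$$
W(G)\ \ge\ P:=\sum_{c:C\to T}\kappa(c)\,W_l(cu),\qquad
W(H)\ \le\ Q:=\sum_{c:C\to T}\kappa(c)\,W_r(cu).
$$

**Step 3: termwise comparison.** If the rule is weakly decreasing, then $P\ge Q$ by (a) and (S1).

Suppose the rule is uniformly or closure decreasing. Then it has a context closure $a_0$ with $W_l(a_0l)\succ W_r(a_0l)$. In the uniform case this holds because the sum $W_l(a_0l)$ contains the term $|a_0|$ and so is not empty.

Write $a_0=\varphi_0m$ and put $c_0=\varphi_0l'$. Then $c_0u=\varphi_0ml=a_0l$. By (a), the $c_0$-terms of $P$ and $Q$ are therefore related by $\succ$. Add the remaining pairs of terms one at a time.

- For a closure decreasing rule, each pair is related by $\ge$, by (a). So (S5) preserves the strict inequality.
- For a uniformly decreasing rule, each pair is either $(0,0)$ or, by (a), related by $\succ$. The first kind changes nothing, and the second preserves the strict inequality by (S2).

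Hence $P\succ Q$.

Every $\mathcal R_2$-step thus gives a chain $W(G)\ge P\ge Q\ge W(H)$, and every $\mathcal R_1$-step gives a chain $W(G)\ge P\succ Q\ge W(H)$. Concatenate these chains along a rewrite sequence. Since $\succ$ terminates relative to $\ge$, the sequence contains only finitely many $\mathcal R_1$-steps. ∎

## 4. Comparison with the earlier proof

| Ingredient of [3] | Here |
|---|---|
| Lemma 5.10: exact and upper counts of occurrences, by set differences and a separation property $(\star)$ | $\lambda$ is injective and $\mu$ is surjective |
| Lemmas 5.12 and 5.13: a bijection over each $K\to T$, and factorization of a triple sum | The definition of a pushout, and distributivity |
| Proposition 3.7: three derived semiring laws | Facts (a) and (b) suffice |
| Lemma 4.5: weights of morphisms are nonzero and at least $1$ | Not needed |
| Theorem 6.11: four claims about possibly empty coefficient sums, then a termwise comparison | Only the termwise comparison |
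| Hypothesis (L0) | Not needed |

The exact formulas of [3] also follow. Condition (L0) makes $\lambda$ surjective, by the argument used for $\mu$. Then (1) is an equality and $W(G)=P$. These are Lemmas 5.10(A) and 5.13(A) of [3], the latter after grouping the terms of $P$ by $cu$. The informal overview in [3, §2.2] already asks only for a lower bound on $W(G)$, but the formal proof goes through these equalities.

Our chain gives $W(G)\succ W(H)$ for $\mathcal R_1$-steps whenever $x\ge y\succ y'\ge x'$ implies $x\succ x'$. This holds in the arithmetic, tropical and arctic semirings. The termination proof does not need it.

## 5. An application of dropping (L0)

This section is not needed for the proof.

The one benchmark system left unsolved in [3] is due to Plump [5, Example 6]. One of its two rules is eliminated in [3, Example 7.9]. For the other rule, $\tau$, no weighted type graph was found. Open Question 7.10 of [3] asks whether the technique can be enhanced to handle such rules.

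Termination of $\tau$ is known. Plump proved it using the sum of the squares of the in-degrees, and Overbeek and Endrullis recovered that argument by subgraph counting [4, Example 5.9]. We show that the same measure becomes a weighted type graph certificate once (L0) is dropped.

**The rule.** Work with finite labelled hypergraphs and unrestricted matching. The hypergraph $K$ has nodes $p,q,v$, a binary edge $\mathsf s(p,v)$ and a unary edge $\mathsf{zero}(v)$. The maps $l$ and $r$ are the inclusions of $K$ into

$$
L=K\cup\{\mathsf s(q,v)\},\qquad
R=K\cup\{v',\ \mathsf s(q,v'),\ \mathsf{zero}(v')\},
$$

where $v'$ is a new node. In any step, $G$ is $C$ with one new edge $\mathsf s(u(q),u(v))$. Likewise, $H$ is $C$ with a new node $v'$ and new edges $\mathsf s(u(q),v')$ and $\mathsf{zero}(v')$.

**The certificate.** Take $S=(\mathbb N,+,\cdot)$ with its usual orders, and let $T$ be the terminal hypergraph. Let $X$ have three nodes and two $\mathsf s$-edges, arranged as $\bullet\to\bullet\leftarrow\bullet$. Let $\mathbb E$ consist of the unique morphism $X\to T$, with weight $2$. An element of a hypergraph is then an ordered pair of $\mathsf s$-edges, possibly equal, with a common target.

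Every step satisfies the four hypotheses.

- **(L1)** The match sends one $\mathsf s$-edge of $L$ into $C$ and the other to the new edge. So it is injective on $\mathsf s$-edges, and hence on pairs of them.
- **(L2)** The map $l'$ is an inclusion.
- **(L3)** If $mx=l'z$, then $x$ avoids $\mathsf s(q,v)$, so $x=lk$ for some $k$. Then $l'uk=mlk=l'z$, whence $z=uk$.
- **(R)** A pair in $H$ with target $v'$ consists of the new $\mathsf s$-edge twice, so it comes from $R$. Every other pair lies in $C$.

The unique morphism $L\to T$ is a context closure. Since $L$ has four elements and $R$ has two, the unique $t:K\to T$ satisfies

$$W_l(t)=2^4>2^2=W_r(t).$$

So $\tau$ is uniformly decreasing, and it terminates by the Theorem.

Condition (L0) fails whenever $C$ has a second $\mathsf s$-edge into $u(v)$. That edge and the new edge of $G$ form a pair that factors through neither $m$ nor $l'$. Inequality (1) is then strict, so the exact formula used in [3] is false for this certificate.
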